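\documentclass{ws-procs9x6}
\begin{document}

\title{HOW SHOULD WE TRUNCATE PERTURBATIVE SERIES IN INFINITE VOLUME?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stopping a divergent series at its smallest term leaves an error that
higher orders cannot reduce. For the free energy of lattice $\phi^4$
theory, we show that the convergent series obtained with a large field
cutoff have the same limitation. We remove it by multiplying the first $K$
ordinary perturbative coefficients by explicit weights. In any dimension,
and uniformly in the volume, the error is then at most
$\exp(-cK^{2/3})$. This holds at every coupling in a nonzero external field,
and up to the critical coupling in zero field. We prove that the exponent
$2/3$ is optimal for approximations polynomial in the coupling. A variant
converges at the critical point and in the broken phase, with an error
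bounded by an inverse power of $K$.
\end{abstract}

\bodymatter

\section{Introduction}

The perturbative series of $\lambda\phi^4$ theory diverges \cite{dyson}.
The ``rule of thumb'' stops it at the smallest term and leaves an error of
order ${\rm e}^{-{\rm const}/\lambda}$. Meurice \cite{source,convpert}
proposed to do better by restricting the field to $|\phi_x|\le\phi_{max}$.
The modified series were studied numerically for the anharmonic oscillator
and the hierarchical model, and the cutoff was optimized for simple
integrals \cite{optim}. Edery \cite{edery} has recently pursued the same
idea for integrals and oscillators. Ref.~\cite{source} asks for a general
way of controlling the error, and points out that the cutoff spoils the
Feynman rules.

Other methods are known to converge in restricted settings.
Order-dependent mappings \cite{sz} and the related $\delta$ expansion
converge for the logarithm of the one-variable integral, with an error
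${\rm e}^{-c\sqrt K}$ at order $K$ \cite{bdj}. They also converge for the
oscillator \cite{dj,gks}. The error ${\rm e}^{-cK^{2/3}}$ appears in
Ref.~\cite{dj} for its partition function, but not uniformly in the time
extent. The bounds of Ref.~\cite{gks} for its energies use analyticity in
the whole cut plane, which is not available in field theory.
Constructive methods give Borel summability in infinite volume at small
coupling \cite{ems,mr}. Ivanov and Sazonov obtain convergent series on
finite lattices \cite{is1}, and in infinite volume under the assumption of
Borel summability \cite{is2}. At large coupling, Borel resummation is
supported by saddle point arguments and numerical tests \cite{ssv}.
We are not aware of an earlier proof that a resummation of the Feynman
diagrams of a field theory in two or more dimensions converges in infinite
volume at arbitrary coupling.

Here we give such a proof for lattice $\phi^4$ theory, with a sharp exponent
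for the rate. The Feynman rules are the usual ones, and each order is
multiplied by a number given by a closed formula. Section~\ref{sec:res}
states the results. Sections~\ref{sec:thumb} and \ref{sec:cut} examine the
rule of thumb and the field cutoff. Sections~\ref{sec:zero} and
\ref{sec:int} prove convergence, and Sec.~\ref{sec:opt} proves optimality.

\section{A Weighted Truncation}\label{sec:res}

Let $\Lambda$ be a finite subset of ${\mathbb Z}^d$, $d\ge1$. Fix $m>0$ and
a real $\mu$, and put $D=2d+m^2$. We write $E$ for the normalized Gaussian
average with action
\[
S_0=\frac D2\sum_{x\in\Lambda}\phi_x^2
-\sum_{\langle xy\rangle\subset\Lambda}\phi_x\phi_y
=\frac12(\phi,C^{-1}\phi)\ .
\]
The propagator satisfies $C_{xy}\ge0$, $\sum_yC_{xy}\le m^{-2}$ and
$C_{xx}\ge1/D$. Its eigenvalues lie between $(4d+m^2)^{-1}$ and $m^{-2}$.
We define
\[
Z(\lambda,h)=E\exp\sum_x\left[-\lambda(\phi_x^4+\mu\phi_x^2)+h\phi_x\right],
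\qquad f=|\Lambda|^{-1}\ln Z\ ,
\]
and call $f$ the free energy. The bare squared mass $m^2+2\lambda\mu$ can
have either sign, so double wells are included. For $\lambda\ge0$,
\begin{equation}\label{eq:apriori}
\frac{\ln|Z|}{|\Lambda|}\le\frac{\lambda\mu^2}4+\frac{|h|^2}{2m^2}\ ,
\qquad
f\ge-\lambda\left(\frac3{m^4}+\frac{|\mu|}{m^2}\right).
\end{equation}
The first bound holds for complex $h$. The second is Jensen's inequality
and holds for real $h$.

The coefficients in $f(\lambda,h)\sim\sum_ka_k\lambda^k$ are the usual sums
of connected diagrams with $k$ vertices. Let
\[
\chi(\lambda)=\sup_{\Lambda,x}\sum_y\langle\phi_x\phi_y\rangle_{h=0}
\]
be the susceptibility. The critical coupling $\lambda_c$ is the supremum of
the $\lambda'$ such that $\chi$ is bounded on $[0,\lambda']$. If $\mu\ge0$,
the Griffiths inequalities give $\chi\le m^{-2}$, so $\lambda_c=\infty$.

For $0<\eta\le1/4$, $s\ge1$ and $K\ge1$, set
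\[
v(\sigma)=1-(1+\sigma)^{-\eta},\qquad
\sigma_K(z)=K^{-1/3}\,\frac{1+z}{1-z}\ ,\qquad
z_*=\frac{sK^{1/3}-1}{sK^{1/3}+1}\ ,
\]
so that $\sigma_K(z_*)=s$. With $[z^n]$ denoting a Taylor coefficient at
$z=0$, the weights are
\begin{equation}\label{eq:w}
w_{K,k}(\eta,s)=\sum_{n=0}^Kz_*^n\,[z^n]
\left(\frac{v(\sigma_K(z))}{v(s)}\right)^{3k}.
\end{equation}
Below, $c$ and $M$ denote positive constants that may change from line to
line. They may depend on $d$, $m$, $\mu$ and the ranges allowed for
$\lambda$ and $h$, but never on $\Lambda$ or $K$. Unless $\eta$ is said to
be fixed, they do not depend on $\eta$ either.

\begin{theorem}\label{th:main}
Fix $\lambda_1>0$ and a real $h$. If $h=0$, assume $\lambda_1<\lambda_c$.
There is $\eta_0>0$ such that for $\eta\le\eta_0$,
$s=\eta^{-1/\eta}-1$, and all $\Lambda$, $K$ and
$\lambda\in[0,\lambda_1]$,
\begin{equation}\label{eq:main}
\Big|f(\lambda,h)-\sum_{k=0}^Kw_{K,k}(\eta,s)\,a_k\lambda^k\Big|
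\le MsK^{1/3}\,{\rm e}^{-2K^{2/3}/s}\ .
\end{equation}
\end{theorem}

With $\eta$ fixed, the error is at most $M{\rm e}^{-cK^{2/3}}$. One can also
avoid all tuning by taking $\eta=(\ln K)^{-1/2}$ for large $K$. Then
$s=K^{o(1)}$, and a single table of weights gives an error
$\exp(-K^{2/3-o(1)})$ for every dimension, mass and coupling covered by the
theorem.

The remaining points, $h=0$ and $\lambda\ge\lambda_c$, are reached by
letting the interaction switch off an external field. This only adds a
one-leg vertex to the Feynman rules.

\begin{theorem}\label{th:crit}
Fix any $\lambda_1>0$ and write
$f(t,\lambda_1-t)\sim\sum_k\tilde a_kt^k$. There is $\eta_0>0$ such that for
$\eta\le\eta_0$, $s=\sqrt K$, and all $\Lambda$ and $K$,
\[
\Big|f(\lambda_1,0)-\sum_{k=0}^Kw_{K,k}(\eta,s)\,\tilde a_k\,
\big(v(s)^3\lambda_1\big)^k\Big|\le MK^{-\eta/2}\ .
\]
\end{theorem}

\begin{theorem}\label{th:opt}
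Let $\mu=h=0$ and $\lambda_1>0$. Let ${\cal E}_K$ be the smallest uniform
error on $[0,\lambda_1]$ with which $f$ can be approximated by a polynomial
in $\lambda$ of degree at most $K$. There are $A,c>0$, independent of
$\Lambda$, such that for all large $K$,
\[
{\rm e}^{-AK^{2/3}}\le{\cal E}_K\le{\rm e}^{-cK^{2/3}}\ .
\]
\end{theorem}

Each connected diagram, per site, has a limit as $\Lambda$ grows through
cubes. Since the bounds are uniform in $\Lambda$, Theorems~\ref{th:main} and
\ref{th:crit} hold for the infinite volume free energy and its
coefficients. The proof of Theorem~\ref{th:opt} also applies in that limit.

\section{The Rule of Thumb at Complex Coupling}\label{sec:thumb}

We use the following convergence criterion \cite{kp,fv}. Suppose that
$Z=\sum\prod_i\zeta(X_i)$, where the sum runs over families of disjoint
nonempty sets $X_i\subset\Lambda$, and that
\begin{equation}\label{eq:kp}
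\sum_{X\ni x}|\zeta(X)|\,{\rm e}^{|X|}\le1\qquad\mbox{for all }x\ .
\end{equation}
Then $Z\ne0$, and $\ln Z$ is given by the cluster series. This is a power
series in the $\zeta(X)$, and the absolute values of its terms sum to at
most $|\Lambda|$.

To treat both convergence theorems together, let
$q(t)=f(t,h_0+h_1t)\sim\sum_kq_kt^k$, with $h_0$ and $h_1$ in a bounded real
interval. The natural variable is $u=t^{1/3}$.

\begin{lemma}\label{lem:weak}
There is $r>0$, independent of $\Lambda$, such that $q(u^3)$ continues
analytically to the disc $|u|^2<r\,{\rm Re}\,u$, with
$|q(u^3)-q(0)|\le1$. For $|\arg u|\le\pi/3$ and $|u|<r/2$,
\begin{equation}\label{eq:rem}
\Big|q(u^3)-\sum_{k=0}^Kq_ku^{3k}\Big|\le(K+1)!\,(2|u|/r)^{3(K+1)}\ .
\end{equation}
\end{lemma}

Equation (\ref{eq:rem}) is the estimate behind the rule of thumb, and the
method of proof is standard. What we need in addition is the shape of the
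disc, which reaches the directions $\arg t=\pm3\pi/2$.

\begin{proof}
Shift the field by its Gaussian mean $h_0\sum_yC_{xy}$. This gives
$Z/Z(0,h_0)=E\prod_x{\rm e}^{-tV_x(\phi_x)}$, where the $V_x$ are monic
quartic polynomials with bounded coefficients. Rescaling the field by
$u^{-1/2}$ writes this average as a Gaussian integral with covariance $uC$
and interaction $u^3V_x(u^{-1/2}\,\cdot\,)$. That integral is analytic for
${\rm Re}\,u>0$.

Put $u=\tau^{1/3}{\rm e}^{i\theta}$ and $\epsilon=\cos\theta>0$. After a real
rescaling the integral is $E_{{\rm e}^{i\theta}C}\prod_x(1+G_x(\xi_x))$,
where the subscript is the covariance and
\[
G_x={\rm e}^{-\tau P_x}-1\ ,\qquad
P_x(\xi)={\rm e}^{3i\theta}V_x({\rm e}^{-i\theta/2}\xi)
={\rm e}^{i\theta}\xi^4+\dots
\]
The forest formula \cite{bk,ar}, applied to the off-diagonal entries of $C$,
puts it in the form required by Eq.~(\ref{eq:kp}), with
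\[
\zeta(X)=\sum_T\prod_{xy\in T}{\rm e}^{i\theta}C_{xy}
\int_{[0,1]^T}d\omega\;E_{{\rm e}^{i\theta}C^{T,\omega}}
\prod_{x\in X}G_x^{(d_x)}(\xi_x)\ .
\]
Here $T$ is a tree on $X$ with degrees $d_x$. The matrix $C^{T,\omega}$ is a
convex combination of block diagonal parts of $C|_X$, so
$0<C^{T,\omega}\le m^{-2}$.

Fix $\theta$ and let $\kappa=(r\epsilon)^3$. For functions of $\tau$ we use
the norm
\[
\|g\|=\sum_{k\ge0}\frac{\kappa^k}{k!^2}
\sup_{0\le\tau\le\kappa}|\partial_\tau^kg|\ .
\]
It is submultiplicative by the Leibniz rule. For real $\xi$ and complex
$|\xi'|\le1$, the number $P=P_x(\xi+\xi')$ satisfies
\[
|P|\le M(1+\xi^2)^2,\qquad
{\rm Re}\,P\ge\epsilon\xi^4-M(1+|\xi|^3)\ge-M\epsilon^{-3},
\]
with $M$ independent of $r$ and $\theta$. For small $r$ we therefore have
$|{\rm e}^{-\tau P}|\le2$ on $[0,\kappa]$, and
\[
\|G_x(\xi+\xi')\|\le2\kappa|P|+2\sum_{k\ge1}\frac{(\kappa|P|)^k}{k!^2}
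\le4\kappa|P|\,{\rm e}^{2\sqrt{\kappa|P|}}
\le Mr^3\epsilon\,{\rm e}^{\epsilon m^2\xi^2/4}.
\]
The last step uses $|P|\le M\epsilon^{-2}{\rm e}^{\epsilon m^2\xi^2/8}$ and,
for small $r$, $2\sqrt{\kappa|P|}\le\epsilon m^2(1+\xi^2)/8$. By Cauchy's
formula, $\|G_x^{(j)}(\xi)\|$ obeys the same bound multiplied by $j!$.

Let $n=|X|$. The modulus of the Gaussian density with covariance
${\rm e}^{i\theta}C^{T,\omega}$ is $\epsilon^{-n/2}$ times the density with
covariance $C^{T,\omega}/\epsilon$. For the latter, the average of
$\exp(\epsilon m^2\sum_x\xi_x^2/4)$ is at most $2^{n/2}$. Hence
\[
\|\zeta(X)\|\le(Mr^3)^n\sum_T\prod_{xy\in T}C_{xy}\prod_xd_x!\ .
\]
There are $(n-2)!/\prod_i(d_i-1)!$ labeled trees with given degrees. There
are at most $4^n$ degree sequences, and $\prod_id_i\le2^n$. Summing over the
positions with $\sum_yC_{xy}\le m^{-2}$, and dividing by the $(n-1)!$
labelings of the sites other than $x$, we obtain
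\[
\sum_{X\ni x,\ |X|=n}\|\zeta(X)\|\le(Mr^3)^n\ .
\]

For small $r$, Eq.~(\ref{eq:kp}) thus holds with norms in place of absolute
values. The cluster series converges in norm, and $\|q-q(0)\|\le1$. The term
$k=0$ of the norm gives the first claim. The term $k=K+1$ bounds the Taylor
remainder in $\tau$ by $(K+1)!\,(\tau/\kappa)^{K+1}$. By Wick's theorem, the
Taylor coefficients in $\tau$ are $q_k{\rm e}^{3ik\theta}$. For
$\epsilon\ge1/2$ this is Eq.~(\ref{eq:rem}).
\end{proof}

\section{The Limits of a Large Field Cutoff}\label{sec:cut}

Take $\mu=h=0$, and let $f_L$ be the free energy obtained by inserting the
restriction $|\phi_x|\le L=\phi_{max}$ in $Z$. The cut partition function is
entire in $\lambda$, but its zeroes limit the series for $f_L$.

\begin{proposition}
There is $L_0$ such that, for $L\ge L_0$ and every finite $\Lambda$, the
series for $f_L$ has radius of convergence less than $D/L^2$. For any $L$
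such that this series converges at a given $\lambda>0$, its sum satisfies
\[
f(\lambda,0)-f_L(\lambda)\ge{\rm e}^{-M(\lambda+1/\lambda)}\ .
\]
\end{proposition}

\begin{proof}
Suppose the radius is at least $D/L^2$ along a sequence of pairs
$(L,\Lambda)$ with $L\to\infty$. Then $F(z)=L^{-2}f_L(z/L^2)$ is analytic for
$|z|<D$, with ${\rm Re}\,F\le D$. Restricting the integral to $|\phi_x|\le1$
shows that $-M\le f_L\le0$ for $0\le\lambda\le1$. So $F\to0$ on $[0,D)$, and
Vitali's theorem gives ${\rm e}^F\to1$ in the whole disc. However,
restricting the integral to $L-1\le\phi_x\le L$ gives
\[
F(-3D/4)\ge\tfrac34D(1-1/L)^4-\tfrac12D-M/L^2\ \longrightarrow\ D/4\ ,
\]
which is a contradiction.

Convergence at $\lambda$ therefore requires $L^2\le M(1+1/\lambda)$. Now
${\rm e}^{-|\Lambda|(f-f_L)}$ is the probability, in the interacting theory,
that all fields lie in $[-L,L]$. Condition on the smaller of the even and
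odd sublattices, with its fields in that interval. At least $|\Lambda|/2$
fields remain. They are independent and feel external fields of size at most
$2dL$. Each lies in $(L,L+1)$ with probability at least
$p={\rm e}^{-M(1+\lambda+L^2+\lambda L^4)}$. Thus $f-f_L\ge p/2$.
\end{proof}

Summing the cutoff series for the free energy therefore leaves, at weak
coupling, an error of the same exponential form as the rule of thumb.

\section{Zeroes of the Partition Function}\label{sec:zero}

We now leave the weak coupling region. Let $Z_\Lambda(b)$ and
$\langle\cdot\rangle_b$ refer to a site-dependent field $b$, at fixed
$\lambda>0$. We use three known results.
\begin{itemize}
\item[(i)] $Z(\lambda,h)\ne0$ if ${\rm Re}\,h\ne0$. This is the Lee--Yang
theorem for $\phi^4$ \cite{sg}.
\item[(ii)] For real $b$, increasing functions of the field have nonnegative
covariance \cite{fkg}.
\item[(iii)] For real $b$, the covariance satisfies
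$0\le\langle\phi_x;\phi_y\rangle_b\le\langle\phi_x\phi_y\rangle_0$. This is
the inequality of Ding, Song and Sun \cite{dss}, in the $\phi^4$ form given
in Sec.~2 of Ref.~\cite{bd}.
\end{itemize}
The first lemma keeps the zeroes away from $h=0$. The principle that decay
of correlations excludes zeroes goes back to Dobrushin and Shlosman
\cite{ds}; see Refs.~\cite{ott,ss} for discrete spins. We give a direct
argument for unbounded fields.

\begin{lemma}\label{lem:gap}
If $\chi(\lambda)\le\chi<\infty$, there is $\nu_0=\nu_0(d,\chi)>0$ such that
$Z_\Lambda(b+i\nu)\ne0$ for all $\Lambda$, all real $b$ and all constant
$\nu\in[-\nu_0,\nu_0]$.
\end{lemma}

\begin{proof}
We prove this by induction on $|\Lambda|$, together with the bound
\begin{equation}\label{eq:ind}
|\langle\phi_x\rangle_{b+i\nu}-\langle\phi_x\rangle_b|\le\delta
\qquad(x\in\Lambda,\ b\mbox{ real}).
\end{equation}
Here $\delta\le1$ is chosen below and $\nu_0=\delta\min(1,1/(8\chi))$. The
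empty set is trivial.

Fix $x\in\Lambda$. Let $\Sigma_R$ be the set of sites of $\Lambda$ at
$\ell^1$ distance $R$ from $x$. These sets are disjoint, so for some
$1\le R\le\lceil16d\chi\rceil$,
\[
\sum_{y\in\Sigma_R}\langle\phi_x\phi_y\rangle_0\le\frac1{16d}\ .
\]
Let $B$ be the set of sites of $\Lambda$ at distance at most $R$ from $x$.
By induction,
\[
\Phi(b')=\ln\big[Z_{\Lambda\setminus B}(b'+i\nu)/Z_{\Lambda\setminus B}(b')\big]
\]
has a smooth branch on all real $b'$, with partial derivatives bounded by
$\delta$. Integrating over the fields outside $B$ gives
\[
\frac{Z_\Lambda(b+i\nu)}{Z_\Lambda(b)}=\langle{\rm e}^W\rangle_b\ ,\qquad
W=i\nu\sum_{y\in B}\phi_y+\Phi(b')\ ,
\]
where $b'_z=b_z+\sum_{y\in B,\,y\sim z}\phi_y$. The same identity holds with
$\phi_x$ inserted on both sides. The function $W$ depends only on the fields
in $B$, and
\[
|\partial W/\partial\phi_y|\le\ell_y\equiv|\nu|+2d\delta\,{\bf 1}_{y\in\Sigma_R}
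\le3d\delta\ .
\]
For every real $\alpha$, the function
$\sum_{y\in B}\ell_y\phi_y-{\rm Re}({\rm e}^{i\alpha}W)$ is increasing. By
(ii) and (iii),
\[
|\langle\phi_x;W\rangle_b|\le\sum_{y\in B}\ell_y\langle\phi_x\phi_y\rangle_0
\le|\nu|\chi+\delta/8\le\delta/4\ .
\]

Let a hat denote subtraction of the mean in $\langle\cdot\rangle_b$. By
(iii), the variance of $\phi_y$ is at most $\chi$ in every real external
field. Integrating twice in $b_y$ gives
$\langle{\rm e}^{a\hat\phi_y}\rangle_b\le{\rm e}^{a^2\chi/2}$ for real $a$.
Also
\[
|\hat W|\le3d\delta\sum_{y\in B}\big(|\hat\phi_y|+\sqrt\chi\big)\ ,
\]
and $|B|$ is bounded in terms of $d$ and $\chi$. We now use
$|{\rm e}^{\hat W}-1-\hat W|\le|\hat W|^2{\rm e}^{|\hat W|}$ and H\"older's
inequality. They give a constant $A=A(d,\chi)\ge1$ with
\[
|\langle{\rm e}^{\hat W}\rangle_b-1|\le A\delta^2\ ,\qquad
|\langle\hat\phi_x{\rm e}^{\hat W}\rangle_b-\langle\phi_x;W\rangle_b|
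\le A\delta^2\ .
\]
Choose $\delta=1/(8A)$. Then $|\langle{\rm e}^{\hat W}\rangle_b|\ge7/8$, so
$Z_\Lambda(b+i\nu)\ne0$. The left side of Eq.~(\ref{eq:ind}) equals
$|\langle\hat\phi_x{\rm e}^{\hat W}\rangle_b/\langle{\rm e}^{\hat W}\rangle_b|$,
which is at most $3\delta/7$.
\end{proof}

Next we turn analyticity in $h$ into analyticity in $\lambda$. Lebowitz and
Penrose \cite{lp} used this idea for the temperature of the Ising model. We
need a quantitative version.

\begin{lemma}\label{lem:an}
Let $J\subset(0,\infty)$ be a compact interval, and let $H>0$ and
$\lambda_0\in J$. The following hold uniformly in $\lambda_0$, $h_0$ and
$\Lambda$.

(a) For $0<h_0\le H$, $f$ continues analytically to
$|\lambda-\lambda_0|<ch_0$, $|h-h_0|<h_0/2$, with $|f|\le M/h_0^2$.

(b) If $J\subset(0,\lambda_c)$ and $0\le h_0\le H$, then $f$ continues
analytically to $|\lambda-\lambda_0|<c$, $|h-h_0|<c$, with $|f|\le M$.
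\end{lemma}

\begin{proof}
Take a compact interval $I\subset(0,\infty)$ containing $J$ in its interior,
with $I\subset(0,\lambda_c)$ in case (b).

{\it Large external field.} Let $n_x$ be the number of neighbors of $x$
outside $\Lambda$. Then
\[
S_0=\frac12\sum_{\langle xy\rangle\subset\Lambda}(\phi_x-\phi_y)^2
+\frac12\sum_x(m^2+n_x)\phi_x^2\ .
\]
For $0\le n\le2d$, define the normalized measure
\[
d\pi_n=N_n^{-1}
{\rm e}^{-(m^2+n)\phi^2/2-\lambda(\phi^4+\mu\phi^2)+h\phi}\,d\phi\ .
\]
Up to the Gaussian normalization, which is bounded above and below by
constants to the power $|\Lambda|$, $Z$ equals
\[
\prod_xN_{n_x}\int\prod_xd\pi_{n_x}\prod_{\langle xy\rangle}(1+g_{xy})\ ,
\qquad g_{xy}={\rm e}^{-(\phi_x-\phi_y)^2/2}-1\in[-1,0]\ .
\]
Put $\bar\phi=(h/4\lambda)^{1/3}$ and $\phi=\bar\phi+\xi/\bar\phi$. Up to a
constant, $\lambda\phi^4-h\phi$ is
\[
\lambda\xi^2(6+4\xi/\bar\phi^2+\xi^2/\bar\phi^4)\ge2\lambda\xi^2\ ,
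\]
and $\phi^2$ is $2\xi+\xi^2/\bar\phi^2$. So $\xi$ has a bounded second moment
as $h\to\infty$, and all the $\pi_n$ concentrate at $\bar\phi$, uniformly
for $\lambda\in I$.

Given $\alpha\in(0,1)$, we can thus choose $h_*\ge H$ such that
$\int|g|\,d\pi_nd\pi_{n'}\le\alpha/2$ at $h=h_*$. By continuity, there is
$0<\delta\le h_*/2$ with the following property. For complex $\lambda$
within $\delta$ of $I$ and $|h-h_*|\le\delta$, we have $N_n\ne0$,
$\int d|\pi_n|\le2$ and $\int|g|\,d|\pi_n|\,d|\pi_{n'}|\le\alpha$.

Expand the product over bonds into connected sets. A connected set of $j$
bonds has at most $j+1$ sites and contains at least $j/(4d)$ disjoint bonds.
Its weight is therefore at most $2^{j+1}\alpha^{j/(4d)}$. At most
$(2d)^{2j}$ such sets contain a given site. Hence Eq.~(\ref{eq:kp}) holds
for small $\alpha$, and $f$ is analytic and bounded by $M$ in this complex
neighborhood.

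{\it Interpolation.} For real $\lambda\in I$, $Z$ has no zero in the disc
$|h-h_*|<\rho$. In case (a) we take $\rho=h_*$, by (i). In case (b) we take
$\rho=(h_*^2+\nu_0^2)^{1/2}$, by (i) and Lemma~\ref{lem:gap}. Let
$0<a\le h_*/2$. Equation (\ref{eq:apriori}) and the
Borel--Carath\'eodory inequality give $|f|\le M/a$ for
$|h-h_*|\le\rho-a/2$.

Expand $f=\sum_n\gamma_n(h)T_n(\lambda)$ in the Chebyshev polynomials of
$I$. The $\gamma_n$ are analytic in $h$ and satisfy $|\gamma_n|\le M/a$ on
the last disc. On $|h-h_*|\le\delta$ they satisfy
$|\gamma_n|\le M{\rm e}^{-cn}$, because there $f$ is analytic and bounded in
a complex neighborhood of $I$. Hadamard's three circles theorem, with radii
$\delta$, $\rho-a$ and $\rho-a/2$, gives
\[
|\gamma_n(h)|\le(M/a)\,{\rm e}^{-can}\qquad\mbox{for }|h-h_*|\le\rho-a\ .
\]
Since $|T_n(\lambda)|\le{\rm e}^{Mn\,{\rm dist}(\lambda,J)}$, the series
converges for ${\rm dist}(\lambda,J)<c'a$ with $c'$ small. Its sum there is
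at most $M/a^2$. Take $a=h_0/2$ in case (a), and
$a=\frac12\min(h_*,\rho-h_*)$ in case (b).
\end{proof}

\section{Interpolation from Weak to Strong Coupling}\label{sec:int}

The $K$ known terms determine $q$ with exponential accuracy at couplings of
size $1/K$. The weights carry this information to the physical coupling by
an order-dependent conformal map, in the spirit of Ref.~\cite{sz}. Our map
differs in that its expansion point is a small positive coupling and its
image is a thin bounded region.

\subsection{The map}

For ${\rm Re}\,\sigma>0$, the point $v(\sigma)=v_1+iv_2$ lies in the convex
set
\[
\Omega_\eta=\{0<v_1<1,\quad v_2^2\le2\eta v_1,\quad|v_2|\le2\eta(1-v_1)\}\ .
\]
To see this, write $1+\sigma={\rm e}^{\varrho+i\vartheta}$. Then
$|\vartheta|<\pi/2$ and $\varrho>-\ln\cos\vartheta\ge\vartheta^2/2$. It
follows that $v_1\ge1-{\rm e}^{-\eta\varrho}\ge\eta\varrho\,{\rm e}^{-\eta\varrho}$
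and $v_2^2\le\eta^2\vartheta^2{\rm e}^{-2\eta\varrho}\le2\eta v_1$. Moreover,
$|v_2|=(1-v_1)\tan(\eta|\vartheta|)\le2\eta(1-v_1)$. Finally, the formula
$v=\eta\sigma\int_0^1(1+p\sigma)^{-1-\eta}dp$ shows that
\begin{equation}\label{eq:v}
|v|\le\eta|\sigma|\ ,\qquad|\arg v|\le|\arg\sigma|\ .
\end{equation}

\begin{lemma}\label{lem:ext}
Let $q$ and $r$ be as in Lemma~\ref{lem:weak}, and let $u_*>0$ satisfy
$12\eta u_*\le r$. Suppose that $q(u_*^3v^3)$ continues analytically from
the real axis to a neighborhood of each vertical segment of $\Omega_\eta$
with $u_*v_1\ge r/2$. Suppose also that $|q|\le M(1-v_1)^{-2}$ on these
segments. Then, for $t=u_*^3v(s)^3$,
\[
\Big|q(t)-\sum_{k=0}^Kw_{K,k}(\eta,s)\,q_kt^k\Big|
\le2^{-K}+M'sK^{1/3}{\rm e}^{-2K^{2/3}/s}\ ,
\]
where $M'$ depends only on $M$ and a bound on $|q(0)|$.
\end{lemma}

\begin{proof}
If $v\in\Omega_\eta$ and $u=u_*v$ has ${\rm Re}\,u\le r/2$, then
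\[
|u|^2\le(r/2+2\eta u_*)\,{\rm Re}\,u<r\,{\rm Re}\,u\ .
\]
So Lemma~\ref{lem:weak} covers the remaining vertical segments. All these
continuations agree on the real axis, and they define one analytic function
near $\Omega_\eta$. Therefore
\[
F(z)=q\big(u_*^3\,v(\sigma_K(z))^3\big)=\sum_nF_nz^n
\]
is analytic for $|z|<1$, and $F(z_*)=q(t)$. We have
$1-v_1\ge|1-v|/2$ and $|1+\sigma_K(z)|\le2/|1-z|$. Since $2\eta\le1/2$,
$|F(z)|$ is at most a constant times $|1-z|^{-1/2}$. This bound is uniformly
integrable on circles, so $|F_n|\le M'$. With $\beta=1/(sK^{1/3})$ we have
$z_*\le{\rm e}^{-2\beta}$ and $1-z_*\ge\beta$. Thus
\begin{equation}\label{eq:tail}
\Big|\sum_{n>K}F_nz_*^n\Big|\le M'sK^{1/3}{\rm e}^{-2K^{2/3}/s}\ .
\end{equation}

Let $\tilde F$ be defined like $F$, with $q$ replaced by its Taylor
polynomial of degree $K$. By Eq.~(\ref{eq:w}), the weighted sum in the lemma
is exactly $\sum_{n\le K}\tilde F_nz_*^n$. On $|z|=1/2$ we have
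$|\sigma_K|\le3K^{-1/3}$ and $|\arg\sigma_K|\le\arcsin(4/5)<\pi/3$. By
Eq.~(\ref{eq:v}), $|u|\le rK^{-1/3}/4$ and $|\arg u|<\pi/3$ there. Equation
(\ref{eq:rem}) then gives
\[
|F-\tilde F|\le(K+1)!\,(8K)^{-K-1}\le4^{-K-1}\ .
\]
Cauchy's estimate gives $|F_n-\tilde F_n|\le2^n4^{-K-1}$. The sum of these
bounds over $n\le K$ is less than $2^{-K}$. Adding Eq.~(\ref{eq:tail})
completes the proof.
\end{proof}

We also note that $|v|\le1$ on $\Omega_\eta$, so that
\begin{equation}\label{eq:dist}
|u_*^3v^3-u_*^3v_1^3|\le3u_*^3|v_2|\le6\eta u_*^3(1-v_1)\ .
\end{equation}

\subsection{Proof of Theorem \ref{th:main}}

By symmetry we may take $h\ge0$. The case $\lambda=0$ is trivial because
$w_{K,0}=1$. Let $q(t)=f(t,h)$. The chosen $s$ gives $v(s)=1-\eta$, so we put
$u_*=\lambda^{1/3}/(1-\eta)$. Pick $\lambda_2>\lambda_1$, with
$\lambda_2<\lambda_c$ if $h=0$. For small $\eta_0$ we have
$u_*^3\le\lambda_2$ and $12\eta u_*\le r$.

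Decreasing $r$ if necessary, apply Lemma~\ref{lem:an} on
$J=[(r/2)^3,\lambda_2]$. We use part (a) if $h>0$ and part (b) if $h=0$. It
shows that $q$ is analytic and bounded within a fixed distance of $J$. By
Eq.~(\ref{eq:dist}), the hypothesis of Lemma~\ref{lem:ext} holds for small
$\eta_0$, uniformly in $\lambda\le\lambda_1$. Since $s\ge255$, the term
$2^{-K}$ can be absorbed, and Eq.~(\ref{eq:main}) follows.

The same proof is uniform for $|h|\le H$ if $\lambda_1<\lambda_c$, and for
$H^{-1}\le|h|\le H$ in general. At fixed $\eta$, the approximants are
polynomials of degree at most $K$ in $\lambda$ and $4K$ in $h$. Markov's
inequality, applied to differences of consecutive approximants, shows that a
fixed number of derivatives costs only a power of $K$. The magnetization,
the susceptibility and all connected functions at zero momentum therefore
also converge with an error $M{\rm e}^{-cK^{2/3}}$.

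\subsection{Proof of Theorem \ref{th:crit}}

Let $q(t)=f(t,\lambda_1-t)$ and $u_*^3=\lambda_1$. For $v\in\Omega_\eta$ with
$u_*v_1\ge r/2$, put
\[
\lambda_0=\lambda_1v_1^3\ ,\qquad
h_0=\lambda_1-\lambda_0\ge\lambda_1(1-v_1)\ .
\]
By Eq.~(\ref{eq:dist}), the coupling $\lambda_1v^3$ is within $6\eta h_0$ of
$\lambda_0$, and the field $\lambda_1-\lambda_1v^3$ is within $6\eta h_0$ of
$h_0$. For small $\eta_0$, Lemma~\ref{lem:an}(a) gives the continuation, with
$|q|\le M(1-v_1)^{-2}$. Lemma~\ref{lem:ext} with $s=\sqrt K$ then shows that
the weighted sum approximates $q(t)$, at $t=\lambda_1v(s)^3$, within
$2^{-K}+MK^{5/6}{\rm e}^{-2K^{1/6}}$.

The function $q$ is convex, and it is bounded on $[0,2\lambda_1]$ by
Eq.~(\ref{eq:apriori}). Consequently
\[
|q(\lambda_1)-q(t)|\le M(\lambda_1-t)\le3M\lambda_1K^{-\eta/2}\ .
\]
Since $q(\lambda_1)=f(\lambda_1,0)$, the theorem follows.

\section{The Best Accuracy at Order $K$}\label{sec:opt}

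We now prove Theorem~\ref{th:opt}. The upper bound is
Theorem~\ref{th:main} with $\eta$ fixed. The lower bound comes from the
factorial growth of the $a_k$. Boyd \cite{boyd} discussed the link between
such growth and the rate of polynomial approximation.

For $\mu=h=0$, all diagrams of a given order have the same sign. Keep only
the terms with all $k$ vertices at one site. Join the first leg of each
vertex to the second leg of its image under a $k$-cycle. Join the third legs
to the fourth legs by any permutation. This produces $(k-1)!\,k!$ distinct
connected pairings, so
\[
|a_k|\ge(k-1)!\,D^{-2k}\ .
\]

Let $Q_n$ be a best approximation of degree at most $n$. Then
$f=Q_0+\sum_{n\ge1}(Q_n-Q_{n-1})$, and the $n$th difference is bounded by
$2{\cal E}_{n-1}$. For a polynomial $Q$ of degree at most $n$, the inequality
of V.~Markov gives
\[
|Q^{(k)}|\le\frac{(2n^2/\lambda_1)^k}{k!}\,\sup|Q|
\qquad\mbox{on }[0,\lambda_1]\ .
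\]
By the upper bound on ${\cal E}_n$, the series can be differentiated term by
term. Comparing its $k$th derivative at $0$ with $k!\,a_k$, and using the
upper bound once more, we find constants $c_1,c_2>0$ such that for all
$k\ge1$,
\[
\sum_{n\ge1}n^{2k}{\cal E}_{n-1}\ge(c_1k)^{3k}\ ,\qquad
\sum_{n\ge1}n^{2k}\sqrt{{\cal E}_{n-1}}\le(c_2k)^{3k}\ .
\]

Choose $k=\lceil2K^{2/3}/c_1\rceil$. The terms with $n\le K$ contribute at
most ${\cal E}_0K8^{-k}(c_1k)^{3k}$ to the first sum. For large $K$ this is
less than $\frac12(c_1k)^{3k}$. For $n>K$ we have
${\cal E}_{n-1}\le\sqrt{{\cal E}_K{\cal E}_{n-1}}$. Therefore
\[
\sqrt{{\cal E}_K}\ge\tfrac12(c_1/c_2)^{3k}\ ,
\]
which is the lower bound.

This bound applies to every choice of weights independent of $\lambda$. It
also applies to series with a field cutoff that depends on $K$ but not on
$\lambda$. It does not restrict approximations that are not polynomial in
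$\lambda$.

\section{Conclusions}

For lattice $\phi^4$ theory, the ordinary Feynman diagrams determine the
infinite volume free energy at every point of the phase diagram. With the
weights of Eq.~(\ref{eq:w}) there is no order beyond which the error bound
stops decreasing. In the range of Theorem~\ref{th:main}, an accuracy
$\varepsilon$ is reached at an order proportional to
$(\ln1/\varepsilon)^{3/2}$. For the pure quartic theory, no polynomial
approximation valid on an interval $[0,\lambda_1]$ can do better. By
contrast, neither the rule of thumb nor the sum of a cutoff series gives
arbitrary accuracy at fixed coupling.

The constants have not been optimized, and we make no claim about the
accuracy at the low orders available in practice. We do not know the best
rate at the critical point or in the broken phase. The bounds hold at fixed
lattice spacing. The proof relies on a massive Gaussian starting point and
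on ferromagnetic inequalities, so the corresponding problem for the
plaquette of lattice gauge theory \cite{source} is not settled here.

\end{document}
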